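\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,mathtools,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Msf}{\mathsf{M}}
\newcommand{\xv}{\pmb{x}}
\newcommand{\yv}{\pmb{y}}
\newcommand{\zv}{\pmb{z}}
\newcommand{\Yv}{\pmb{Y}}
\newcommand{\Zv}{\pmb{Z}}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\Erc}{E_{\mathrm{rc}}}
\newcommand{\Frc}{F_{\mathrm{rc}}}
\newcommand{\Esp}{E_{\mathrm{sp}}}
\newcommand{\dotle}{\mathrel{\dot{\le}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Optimal Error--Complexity Trade-offs for\\ Deterministic and Randomised Noise-Guessing Decoding}
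\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miyamoto, Combes and Yang showed that, in memoryless additive channels, randomised noise guessing with a suitably tilted distribution attains the best error and complexity exponents of the random-coding ensemble. We strengthen this in two directions.
First, we optimise over all codes, and find the smallest complexity exponent compatible with each achievable error exponent. In symmetric channels over any alphabet, tilted randomised guessing attains this entire region, and in particular the true reliability function at every rate below capacity. The key step is that the union--Bhattacharyya bound is exponentially tight for every code whose maximal-error exponent exceeds the exponent at the critical rate.
Second, for random codes, we determine the whole error--complexity trade-off of randomised guessing up to absolute constants, for arbitrary noise and every block-length. In memoryless channels, randomisation costs only a constant factor above the critical rate. At or below it, staying within a constant factor of the maximum likelihood error probability multiplies the complexity by $e^{\Theta(\sqrt n)}$.
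\end{abstract}

\section{Introduction}

In an additive channel, a receiver can decode by subtracting candidate noise sequences from its observation until the result is a codeword~\cite{duffy2019}. The candidates may follow a fixed order (\emph{deterministic noise guessing}), or be drawn independently from a fixed distribution, which we call the sampler (\emph{randomised noise guessing})~\cite{miyamoto2025}. In both cases one wants a small error probability and a small complexity, that is, a small mean number of queries.

The closest work to ours is that of Miyamoto, Combes and Yang~\cite{mcy}. For memoryless noise and type-dependent metrics, they computed the random-coding exponents of both quantities. They then proved~\cite[Theorem~18]{mcy} that the sampler proportional to a rate-dependent power $\alpha^\star(R)$ of the noise law has the same two exponents as deterministic maximum likelihood~(ML) guessing. This optimality is relative to the random-coding ensemble, which is not the best choice of code at low rates. It is also limited to memoryless noise, and to the exponential scale.

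Our first main result concerns arbitrary codes. We determine which triples of rate, error exponent and complexity exponent are achievable, in terms of the reliability function of the channel (Theorem~\ref{thm:region}). For the symmetric channel over any alphabet, including the binary symmetric channel~(BSC), tilted samplers achieve all of them (Theorem~\ref{thm:alpha}). In particular, the sampler of~\cite{mcy} attains the reliability function at every rate below capacity, and no guessing decoder that does so has a smaller complexity exponent.

The difficulty is that, at low rates, neither the reliability function nor the optimal codes are known. The matched randomised decoder loses at most a factor two for any code~\cite{liu2017}, but its complexity exponent is too large~\cite{mcy}; for general randomised decoders, random-coding and expurgated bounds are available~\cite{merhav2017}. We need a statement about every good code, and prove that its union--Bhattacharyya bound is exponentially tight (Theorem~\ref{thm:union}). Lower bounds of union type for the BSC were developed by Litsyn~\cite{litsyn1999}, Barg and McGregor~\cite{barg2005} and Burnashev~\cite{burnashev2006} in order to bound the reliability function. We share with~\cite{barg2005,burnashev2006} the idea of distinguishing outputs close to few codewords from outputs close to many. Those works rely on Bonferroni inequalities or on the Johnson bound. We use an entropy inequality, which yields the exact threshold for tightness and, to our knowledge, a new result even for the BSC.

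Our second main result keeps random codes and removes the other two limitations. For any noise law and any block-length, we find, up to absolute constants, the smallest error probability of a sampler with a given complexity (Theorem~\ref{thm:tradeoff}). An explicit sampler therefore has both optimal random-coding exponents for every noise process. The result also shows that the absence of a trade-off observed in~\cite{mcy} survives beyond the exponential scale above the critical rate, and fails at or below it (Theorem~\ref{thm:memoryless}).

Among related works, \cite{miyamoto2025} treats finite-state noise, with upper bounds on the complexity. Ensemble-tight results for guessing with abandonment are given in~\cite{tan2025}, and deterministic orders under channel uncertainty are studied in~\cite{razeghi2026}. In classical guessing~\cite{arikan1996}, the best sampler is known to be proportional to the square root of the source law~\cite{hanawal2010,salamatian2019}; our construction starts from that fact.

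Section~\ref{sec:prelim} sets up the problem. Sections~\ref{sec:det} and~\ref{sec:rand} treat deterministic and randomised decoding, each for random and then arbitrary codes. Section~\ref{sec:num} gives an example and Section~\ref{sec:concl} concludes. The proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We mostly follow~\cite{mcy}. Entropy, divergence and cross-entropy are $H(P)$, $D(P\|Q)$ and $H(P\|Q)=H(P)+D(P\|Q)$. Given $P_Z$, the tilted distribution is $\Pt_\alpha\propto P_Z^\alpha$, and
\[
H_{1/2}\coloneqq 2\log\sum_z\sqrt{P_Z(z)}=H(\Pt_{1/2})-D(\Pt_{1/2}\|P_Z).
\]
The symbols $\doteq$ and $\dotle$ ignore factors $e^{o(n)}$, while $\asymp$, $\lesssim$ and $\gtrsim$ ignore positive constant factors. Logarithms are natural, except in Section~\ref{sec:num}.

\subsection{Problem Setup}

Let $\Acal$ be a finite abelian group and $N\coloneqq|\Acal|^n$. A code is a list $(\xv_1,\dots,\xv_M)$ in $\Acal^n$. The message $\Msf$ is uniform, and the output is $\Yv=\xv_{\Msf}+\Zv$, with $\Zv\sim P$ independent of $\Msf$. Unless stated otherwise, $P$ is an arbitrary distribution on $\Acal^n$.

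\begin{assumption}
Whenever the channel is called \emph{memoryless}, $P=P_Z^n$ with $P_Z$ non-uniform and of full support.
\end{assumption}

The \emph{symmetric channel} is the memoryless channel with $P_Z(0)=1-p$ and $P_Z(z)=p/(|\Acal|-1)$ for $z\ne0$, where $0<p<1-1/|\Acal|$.

\subsection{Decoding by Noise Guessing}

A \emph{guessing rule} is a possibly random sequence of queries in $\Acal^n$, independent of $(\Msf,\Zv)$. The decoder stops at the first query $\zv$ such that $\Yv-\zv$ is a codeword, and outputs a message with that codeword, chosen uniformly if there are several. We write $p_e$ for the error probability and $q$ for the mean number of queries.

The \emph{matched deterministic} rule queries in non-increasing order of $P$, and is an ML decoder. The \emph{sampler} $Q$ makes independent queries with law $Q$. We take $Q>0$ on the support of $P$, since otherwise its random-coding complexity is infinite.

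A \emph{random code} has $M$ independent uniform codewords, $2\le M\le N$. Its average performance is denoted $\bar p_{e,d},\bar q_d$ under the matched deterministic rule, and $\bar p_e(Q),\bar q(Q)$ under the sampler $Q$. We set
\[
K\coloneqq \frac{N}{M-1},\qquad k\coloneqq\lfloor K\rfloor .
\]

\subsection{Error and Complexity Exponents}

For a memoryless channel, let
\[
C\coloneqq\log|\Acal|-H(P_Z),\qquad R_c\coloneqq\log|\Acal|-H(\Pt_{1/2}),\qquad E_c\coloneqq D(\Pt_{1/2}\|P_Z).
\]
For $0<R<C$, let $\alpha_R\in(0,1)$ solve $H(\Pt_\alpha)=\log|\Acal|-R$. The sphere-packing exponent $\Esp(R)=D(\Pt_{\alpha_R}\|P_Z)$ is strictly decreasing and strictly convex, with slope $-1$ at $R_c$. The optimal random-coding exponents~\cite[Theorems~3 and~8]{mcy} can be written as
\[
\Erc(R)=\begin{cases}E_c+R_c-R,&R\le R_c,\\ \Esp(R),&R\ge R_c,\end{cases}
\qquad \Frc(R)=\log|\Acal|-R-\Erc(R).
\]
Theorem~18 of~\cite{mcy} states that both are attained by the sampler $\Pt^n_{\alpha^\star(R)}$, with $\alpha^\star(R)=\max\{1/2,\alpha_R\}$.

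\begin{definition}
A triple $(R,E,F)$ is \emph{achievable} if some sequence of codes and guessing rules satisfies
\[
\liminf_{n\to\infty}\frac{\log M}{n}\ge R,\qquad p_e\dotle e^{-nE},\qquad q\dotle e^{nF}.
\]
The rules may depend on the codes and on the channel.
\end{definition}

The \emph{reliability function} $E^\star(R)$ is the largest $E$ for which the first two conditions can be met with ML decoding; the maximum exists by a diagonal argument. It satisfies $\Erc(R)\le E^\star(R)\le\Esp(R)$~\cite{sgb1967,gallager1968}.

\section{Deterministic Decoding}\label{sec:det}

\subsection{Random Codes}

Label the noise sequences $1,\dots,N$ so that their probabilities satisfy $p_1\ge\dots\ge p_N$, and let
\[
\Delta\coloneqq\sum_{i=1}^N p_i\min\{i,K\}.
\]
The following benchmark is essentially known; see \cite[Lemma~6]{mcy} and the relation between complexity and the random-coding union bound reported in~\cite{wang2025}.

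\begin{lemma}[Matched]\label{lem:det}
For every $P$, we have $\Delta/4\le K\bar p_{e,d}\le\Delta$ and $\Delta/2\le\bar q_d\le2\Delta$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:det}.
\end{IEEEproof}

\subsection{Arbitrary Codes}

For $0<E\le E_c$, let $\alpha(E)\in[1/2,1)$ solve $D(\Pt_\alpha\|P_Z)=E$. For $E>E_c$, let $\alpha(E)\coloneqq1/2$. Define
\[
F^\star(E)\coloneqq H(\Pt_{\alpha(E)})-D(\Pt_{\alpha(E)}\|P_Z).
\]

\begin{theorem}[Achievable region]\label{thm:region}
Consider a memoryless channel, $0<R<C$ and $E>0$. The triple $(R,E,F)$ is achievable if, and only if,
\[
E\le E^\star(R)\quad\text{and}\quad F\ge F^\star(E).
\]
Every such triple is achieved with the matched deterministic rule.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:region}.
\end{IEEEproof}

\begin{remark}\label{rem:same}
For $\Erc(R)\le E\le E^\star(R)$, we have $\alpha(E)=\alpha^\star(R)$ and $F^\star(E)=\Frc(R)$. So no choice of code and rule improves the complexity exponent of~\cite{mcy} without falling below the random-coding error exponent.
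\end{remark}

\section{Randomised Decoding}\label{sec:rand}

\subsection{Random Codes}

For a sampler $Q$, define
\[
V(t)\coloneqq\sum_{\zv}\min\{1,tQ(\zv)\},\qquad \tau(x)\coloneqq\sup\{t\ge0: V(t)\le x\}.
\]
Up to a constant, $V(t)$ is the mean number of distinct sequences among $t$ queries. Note that $V(t)\le t$, so $x\le\tau(x)\le\infty$.

\begin{theorem}[Mismatched]\label{thm:mismatched}
For every $P$ and $Q$, with $\Lambda\coloneqq1+\max_{\zv:P(\zv)>0}\log(1/Q(\zv))$,
\begin{gather}
\frac1{50}\,\E\min\Big\{1,\frac{V(1/Q(\Zv))}{K}\Big\}\le\bar p_e(Q)\le\E\min\Big\{1,\frac{V(1/Q(\Zv))}{K}\Big\},\label{eq:mis-e}\\
\frac14\,\E\min\Big\{\frac1{Q(\Zv)},\tau(K/2)\Big\}\le\bar q(Q)\le2\,\E\min\Big\{\frac1{Q(\Zv)},\tau(3\Lambda K)\Big\}.\label{eq:mis-q}
\end{gather}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:mismatched}.
\end{IEEEproof}

This is a non-asymptotic counterpart of \cite[Theorems~10 and~14]{mcy} that needs no structure in the noise or in the metric. We use it to optimise over all samplers. Let
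\[
A\coloneqq\sum_{i\le k}\sqrt{p_i},\qquad B\coloneqq\sum_{i>k}p_i,\qquad \Phi\coloneqq A^2+KB.
\]
We have $\Delta=\sum_{i\le k}ip_i+KB$. Moreover, $i\sqrt{p_i}\le A$ for $i\le k$, and $A^2\le(\sum_{i\le k}1/i)(\sum_{i\le k}ip_i)$. Hence, as in~\cite{arikan1996},
\begin{equation}\label{eq:delta-phi}
\Delta\le\Phi\le(1+\log K)\Delta .
\end{equation}
Let $\mu_i\coloneqq\sqrt{p_i}/A$ for $i\le k$, and $\mu_i\coloneqq0$ for $i>k$. For $\omega\ge1$, let $Q_\omega$ be the sampler proportional to
\begin{equation}\label{eq:sampler}
w_i\coloneqq\mu_i\,e^{-\omega(\mu_1+\dots+\mu_i)}+\frac{e^{-2\omega}}{N}.
\end{equation}

\begin{theorem}[Optimal trade-off]\label{thm:tradeoff}
The following holds for every $n$, $P$ and $2\le M\le N$, with absolute implied constants.
\begin{enumerate}
\item Every sampler $Q$ satisfies
\[
\bar q(Q)\ge\frac{\Phi}{24}\qquad\text{and}\qquad K\bar p_e(Q)\gtrsim\Delta+\frac{\Phi}{\log\big(2+\bar q(Q)/\Phi\big)}.
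\]
\item For every $\omega\ge1$,
\[
\bar q(Q_\omega)\le4e^{2\omega}\Phi\qquad\text{and}\qquad K\bar p_e(Q_\omega)\le\Delta+\frac{2\Phi}{\omega}.
\]
\end{enumerate}
Consequently, for every complexity budget $x\ge30\Phi$,
\begin{equation}\label{eq:curve}
\inf_{Q:\ \bar q(Q)\le x}\bar p_e(Q)\asymp\bar p_{e,d}+\frac{\Phi}{K\log(x/\Phi)}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:tradeoff}.
\end{IEEEproof}

By Lemma~\ref{lem:det} and~\eqref{eq:delta-phi}, the choice $\omega=1$ gives
\[
\bar p_e(Q_1)\le12(1+\log K)\,\bar p_{e,d},\qquad \bar q(Q_1)\le60(1+\log K)\,\bar q_d .
\]
As $\log K\le n\log|\Acal|$, this sampler has both exponents of ML guessing for every noise process, even a non-stationary one. For memoryless noise, the exact orders are as follows.

\begin{theorem}[Memoryless]\label{thm:memoryless}
Consider a memoryless channel, $M=\lfloor e^{nR}\rfloor$ and large $n$. Implied constants may depend on $P_Z$ and $R$.
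\begin{enumerate}
\item If $R_c<R<C$, then $\Phi\asymp\Delta\asymp n^{-1/(2\alpha_R)}e^{n\Frc(R)}$. Thus $\bar p_e(Q_1)\asymp\bar p_{e,d}$ and $\bar q(Q_1)\asymp\bar q_d$.
\item If $0<R\le R_c$, then $\Phi\asymp\sqrt n\,\Delta\asymp e^{nH_{1/2}}$. Thus $\inf_Q\bar q(Q)\asymp\sqrt n\,\bar q_d$ and, for $x\ge30\Phi$,
\begin{equation}\label{eq:sqrt}
\inf_{Q:\ \bar q(Q)\le x}\frac{\bar p_e(Q)}{\bar p_{e,d}}\asymp1+\frac{\sqrt n}{\log(x/\Phi)}.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:memoryless}.
\end{IEEEproof}

\subsection{Arbitrary Codes}

The next result does not need additivity. Let $W$ be a discrete memoryless channel with at least two outputs and $w_0\coloneqq\min_{x,y}W(y|x)>0$. Suppose that it is \emph{pairwise reversible}~\cite{sgb1967}:
\begin{equation}\label{eq:reversible}
\sum_y\sqrt{W(y|x)W(y|x')}\,\log\frac{W(y|x)}{W(y|x')}=0\qquad\text{for all }x,x'.
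\end{equation}
An additive channel with $P_Z(z)=P_Z(-z)$ has this property, by the substitution $y\mapsto x+x'-y$. For an input distribution $a$, define a joint distribution and its conditional divergence by
\[
\pi_a(x,y)\propto a(x)\sqrt{W(y|x)}\sum_{x'}a(x')\sqrt{W(y|x')},\qquad
d(a)\coloneqq\sum_{x,y}\pi_a(x,y)\log\frac{\pi_a(y|x)}{W(y|x)},
\]
and let $E^\dagger\coloneqq\sup_a d(a)$.

Given a code, write $W_m(\yv)\coloneqq W^n(\yv|\xv_m)$. Let $\varepsilon$ and $\varepsilon_{\max}$ be its average and maximal ML error probabilities, with ties resolved in favour of the smallest index. The union--Bhattacharyya bound~\cite{gallager1968} is
\[
\varepsilon\le U\coloneqq\frac1M\sum_{m\ne m'}\sum_{\yv}\sqrt{W_m(\yv)W_{m'}(\yv)} .
\]

\begin{theorem}[Tightness of the union bound]\label{thm:union}
Every code of length $n\ge1/w_0$ with $M\ge2$ satisfies at least one of
\begin{align}
U&\le4n\,w_0^{-\sqrt{(n/2)\log(4n)}}\;\varepsilon,\label{eq:altA}\\
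\Big(1-\frac1n\Big)\log\frac1{\varepsilon_{\max}}&\le nE^\dagger+\frac{\log(en)}{w_0}+\log2.\label{eq:altB}
\end{align}
In particular, $U\doteq\varepsilon$ for every sequence of codes with $\varepsilon_{\max}\dotle e^{-nE}$ for some $E>E^\dagger$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:union}.
\end{IEEEproof}

\begin{lemma}[Symmetric channel]\label{lem:symmetric}
For the symmetric channel over any alphabet, $E^\dagger=E_c$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:symmetric}.
\end{IEEEproof}

\begin{remark}
The threshold $E_c$ cannot be lowered. For $R_c<R<C$, take codes of rate $R$ with $\varepsilon_{\max}\doteq e^{-n\Esp(R)}$. For a random subcode of rate $R_c$, the mean of the union bound is $\doteq Ue^{-n(R-R_c)}$, and its exponent is at most $E_c$ by sphere packing. So the exponent of $U$ is at most $E_c-(R-R_c)<\Esp(R)$, while $\Esp(R)\to E_c$ as $R\downarrow R_c$.
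\end{remark}

We can now extend \cite[Theorem~18]{mcy} from the random-coding ensemble to all codes.

\begin{theorem}[Optimal $\alpha$]\label{thm:alpha}
Consider a memoryless channel, $0<R<C$ and $0<E\le E^\star(R)$. The sampler $\Pt^n_{\alpha(E)}$ achieves the triple $(R,E,F^\star(E))$ in each of the following cases:
\begin{enumerate}
\item $E\le\Erc(R)$;
\item $P_Z(z)=P_Z(-z)$ for all $z$, and $E>E^\dagger$;
\item the channel is symmetric, with no further condition on $E$.
\end{enumerate}
In particular, in the symmetric channel, $\Pt^n_{\alpha^\star(R)}$ attains the reliability function $E^\star(R)$ with complexity exponent $\Frc(R)$, the smallest possible for that error exponent over all codes and guessing rules.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:alpha}.
\end{IEEEproof}

\subsection{Discussion}

Once the code can be chosen, the right tilt is set by the target error exponent. The dependence on the rate found in~\cite{mcy} arises from the particular target $E=\Erc(R)$.

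The critical rate also separates two behaviours that exponents cannot distinguish. Above it, randomisation is free up to constants. At or below it, \eqref{eq:sqrt} shows that a sampler of order-optimal complexity loses a factor $\sqrt n$ in both figures of merit. Reducing the loss in error probability to a constant costs a factor $e^{\Theta(\sqrt n)}$ in complexity.

Theorem~\ref{thm:union} has a consequence outside guessing. In the symmetric channel with $0<R<R_c$, we have $E^\star(R)\ge\Erc(R)>E^\dagger$. After the expurgation in Appendix~\ref{app:alpha}, it follows that $E^\star(R)$ equals the best exponent of $U$ among codes of rate at least $R$. As $U$ depends only on the distance distribution of the code, finding the reliability function is equivalent to an extremal problem on distance distributions.

\section{Numerical Results}\label{sec:num}

Take the BSC with cross-over probability $0.1$, as in~\cite{mcy}, with all quantities in bits. For $E\le E_c\approx0.133$, the boundary in Theorem~\ref{thm:region} is traced by the cross-over probability $\Pt_{\alpha(E)}(1)\in(0.1,0.25]$.
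\begin{center}
\begin{tabular}{c|cccc}
$\Pt_{\alpha(E)}(1)$&$\downarrow0.1$&$0.15$&$0.20$&$0.25$\\\hline
$E$&$0$&$0.018$&$0.064$&$0.133$\\
$F^\star(E)$&$0.469$&$0.592$&$0.658$&$0.678$
\end{tabular}
\end{center}
Larger error exponents cost no more than $0.678$. At $R=0.01$, for instance, \cite{mcy} gives $(E,F)\approx(0.312,0.678)$. Theorem~\ref{thm:alpha} gives the same $F$ with $E=E^\star(R)$, which is at least $0.325$ by the expurgated bound~\cite{gallager1968}.

\section{Conclusion}\label{sec:concl}

We have found the achievable exponents of noise guessing over all codes in memoryless additive channels, in terms of the reliability function, and shown that tilted samplers attain all of them in symmetric channels. For random codes, we have found the trade-off of randomised guessing up to absolute constants under arbitrary noise. We do not evaluate the reliability function at low rates. For non-symmetric channels, we also leave open whether a sampler attains every point of Theorem~\ref{thm:region} outside cases 1 and 2 of Theorem~\ref{thm:alpha}.

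\appendices

\section{Proof of Lemma~\ref{lem:det}}\label{app:det}

Let $c_0\coloneqq1-1/e$, so that $1-e^{-x}\ge c_0\min\{1,x\}$ for $x\ge0$, and $c_0^2>1/3$. With a random code we may suppose that message~$1$ is sent. Let $\Zv_m$ be $\Yv$ minus the $m$-th codeword. Then $\Zv_1=\Zv$, and $\Zv_2,\dots,\Zv_M$ are uniform, independent of each other and of $\Zv$.

Fix the noise and the queries, and suppose that the true noise is the $g$-th distinct query. An error requires some $\Zv_m$, $m\ge2$, to be among the first $g$ distinct queries. When this happens, the decoder errs with probability at least $1/2$: either it stops at a wrong codeword, or the transmitted codeword is repeated. This event has probability $1-(1-g/N)^{M-1}$, which lies between $1-e^{-g/K}$ and $\min\{1,g/K\}$. Thus
\begin{equation}\label{eq:rank}
\frac{c_0}2\min\{1,g/K\}\le\Pbb(\text{error}\mid g)\le\min\{1,g/K\}.
\end{equation}
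For a deterministic rule, the conditional mean number of queries is $\sum_{t=0}^{g-1}(1-t/N)^{M-1}$. Each term lies between $\max\{0,1-t/K\}$ and $e^{-t/K}$, so the sum lies between $\frac12\min\{g,K\}$ and $\min\{g,K+1\}\le2\min\{g,K\}$. For the matched rule, $g=i$ with probability $p_i$, and averaging proves the lemma.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:region}}\label{app:region}

Write $\alpha\coloneqq\alpha(E)$.

\subsection{Converse}

The condition $E\le E^\star(R)$ follows from the optimality of ML decoding. Take $\gamma\in(\alpha,1)$, so that $D(\Pt_\gamma\|P_Z)<E$, and let $\Tcal_n$ be type classes whose types tend to $\Pt_\gamma$. Since $P(\Tcal_n)\doteq e^{-nD(\Pt_\gamma\|P_Z)}$, the error probability given $\Zv\in\Tcal_n$ is at most $1/2$ for large $n$.

Given $\Zv\in\Tcal_n$, the noise is uniform on $\Tcal_n$ and independent of the queries. It is therefore among the first $\lfloor|\Tcal_n|/4\rfloor$ queries with probability at most $1/4$. Correct decoding requires the true noise to be queried. So, with conditional probability at least $1/4$, the decoder makes more than $|\Tcal_n|/4$ queries, and
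\[
q\ge\frac{P(\Tcal_n)|\Tcal_n|}{16}\doteq e^{n(H(\Pt_\gamma)-D(\Pt_\gamma\|P_Z))}.
\]
Letting $\gamma\downarrow\alpha$ gives $F\ge F^\star(E)$.

\subsection{Achievability}

Let $Q\coloneqq\Pt_\alpha^n$. As $Q$ orders sequences in the same way as $P$, the rank of $\zv$ under the matched rule is at most $1/Q(\zv)$.

If $E>E_c$, use codes that attain $E^\star(R)$. Here $\alpha=1/2$, and $q\le\E[1/Q(\Zv)]=e^{nH_{1/2}}=e^{nF^\star(E)}$.

If $E\le E_c$, let $R'\coloneqq\log|\Acal|-H(\Pt_\alpha)\in[R_c,C)$. Then $\Esp(R')=E\le\Esp(R)$, so $R'\ge R$. Use a random code with $M=\lfloor e^{nR'}\rfloor$, for which $K\doteq e^{nH(\Pt_\alpha)}$. Put $\rho\coloneqq(1-\alpha)/\alpha\in(0,1]$ and $\psi\coloneqq\log\sum_zP_Z(z)^\alpha$. From $H(\Pt_\alpha)=\alpha H(\Pt_\alpha\|P_Z)+\psi$ we get $E=\rho H(\Pt_\alpha)-(1+\rho)\psi$. Hence
\begin{equation}\label{eq:gallager}
\frac\Delta K\le\E\min\Big\{1,\frac1{KQ(\Zv)}\Big\}\le K^{-\rho}\,\E\big[Q(\Zv)^{-\rho}\big]=K^{-\rho}e^{n(1+\rho)\psi}\doteq e^{-nE}.
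\end{equation}
By Lemma~\ref{lem:det}, $\bar p_{e,d}\dotle e^{-nE}$ and $\bar q_d\dotle Ke^{-nE}\doteq e^{nF^\star(E)}$. By Markov's inequality, as in \cite[Lemma~1]{mcy}, some code has both quantities at most three times their averages.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:mismatched}}\label{app:mismatched}

We use the notation of Appendix~\ref{app:det} and condition on $\Zv=\zv$ throughout. Given $\Scal\coloneqq\{\Zv_1,\dots,\Zv_M\}$, the mean number of queries is $1/Q(\Scal)$. Let the queries occur at the points of a unit-rate Poisson process. The stopping time $T$ then has the same conditional mean $1/Q(\Scal)$. The times $T_{\zv'}$ at which each $\zv'$ is first queried are independent exponential variables with rates $Q(\zv')$. For $\Ucal_t\coloneqq\{\zv':T_{\zv'}\le t\}$, independence and $K\ge1$ give
\begin{equation}\label{eq:laplace}
\E\,e^{-|\Ucal_t|/K}\le\exp\Big(-(1-e^{-1/K})\sum_{\zv'}\big(1-e^{-tQ(\zv')}\big)\Big)\le e^{-V(t)/(3K)}.
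\end{equation}

\subsection{Error Probability}

Let $t\coloneqq1/Q(\zv)$, and let $G\coloneqq|\Ucal_{T_{\zv}}|$ be the rank of $\zv$ among the distinct queries. Then
\[
\E G=1+\sum_{\zv'\ne\zv}\frac{Q(\zv')}{Q(\zv)+Q(\zv')}\le V(t),
\]
and the upper bound in~\eqref{eq:mis-e} follows from~\eqref{eq:rank} and Jensen's inequality.

The event $T_{\zv}>t$ has probability $1/e$ and is independent of $\Ucal_t\setminus\{\zv\}$. On that event, $G\ge1+|\Ucal_t\setminus\{\zv\}|$, and the right-hand side is always at least $|\Ucal_t|$. By~\eqref{eq:laplace},
\[
\E\min\{1,G/K\}\ge\frac1e\,\E\big[1-e^{-|\Ucal_t|/K}\big]\ge\frac{c_0}{3e}\min\{1,V(t)/K\}.
\]
With~\eqref{eq:rank} and $c_0^2/(6e)>1/50$, this gives the lower bound.

\subsection{Complexity}

Let $t>0$ satisfy $V(t)\le K/2$. The sum $\sum_{m\ge2}\min\{1,tQ(\Zv_m)\}$ has mean $V(t)/K\le1/2$, so it is smaller than $1$ with probability at least $1/2$. In that case $Q(\Scal)\le Q(\zv)+1/t$. Hence $\E T\ge\frac14\min\{1/Q(\zv),t\}$, and we let $t\uparrow\tau(K/2)$.

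For the upper bound, $T\le T_{\zv}$ gives $\E T\le1/Q(\zv)$. If $t\coloneqq\tau(3\Lambda K)$ is finite, then $V(t)=3\Lambda K$ by continuity, and \eqref{eq:laplace} gives
\[
\Pbb(T>t)\le\E\big[(1-|\Ucal_t|/N)^{M-1}\big]\le e^{-\Lambda}\le Q(\zv).
\]
After time $t$, the mean wait for a query of $\zv$ is $1/Q(\zv)$, independently of the past. Thus $\E T\le t+1\le2t$.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:tradeoff}}\label{app:tradeoff}

\subsection{Converse}

Write $Q(i)$ for the sampling probability of the $i$-th sequence, and abbreviate $\bar q=\bar q(Q)$, $\bar p_e=\bar p_e(Q)$. Let
\[
I\coloneqq\{i:Q(i)>0,\ V(1/Q(i))\le K/2\},\qquad \delta\coloneqq\sum_{i\notin I}p_i .
\]
If $i$ minimises $Q$ on $I$, then $|I|\le V(1/Q(i))$. Hence $|I|\le K/2\le k$, and so $B\le\delta$. Theorem~\ref{thm:mismatched} gives
\begin{equation}\label{eq:split}
4\bar q\ge\sum_{i\in I}\frac{p_i}{Q(i)}+\frac{K\delta}2,\qquad
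50K\bar p_e\ge\sum_{i\in I}\sum_jp_i\min\Big\{1,\frac{Q(j)}{Q(i)}\Big\}+\frac{K\delta}2 .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\Big(\sum_{i\in I}\sqrt{p_i}\Big)^2\le\sum_{i\in I}\frac{p_i}{Q(i)},\qquad \Big(\sum_{i\le k,\,i\notin I}\sqrt{p_i}\Big)^2\le K\delta .
\end{equation}
Therefore $\Phi\le2\sum_{i\in I}p_i/Q(i)+3K\delta\le24\bar q$.

We turn to the error probability. Since ML decoding is optimal, $K\bar p_e\ge\Delta/4$, and it remains to obtain the term in $\Phi$. If $K\delta\ge A^2/4$, then $\Phi\le5K\delta\le500K\bar p_e$, which suffices.

Otherwise, $\Phi\le5A^2/4$, and $\mu(I)\ge1/2$ by~\eqref{eq:cs}. On the support of $\mu$, let $r_i\coloneqq Q(i)/\mu_i$. Then $\sum_i\mu_ir_i\le1$ and, by~\eqref{eq:split}, $\sum_{i\in I}\mu_i/r_i\le4\bar q/A^2\le5\bar q/\Phi$. Two applications of Markov's inequality show that
\[
J\coloneqq\{i\in I:\ \mu_i>0,\ \Phi/(40\bar q)\le r_i\le8\}
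\]
has $\mu(J)\ge1/4$. Split $J$ into classes $J_1,\dots,J_\ell$, with $\ell\le1+\log_2(320\bar q/\Phi)$, on each of which $r_i$ varies by a factor of at most $2$. For $i\le j$ in the same class, $p_i\min\{1,Q(j)/Q(i)\}\ge\frac12\sqrt{p_ip_j}$. Hence
\[
50K\bar p_e\ge\frac{A^2}4\sum_{l=1}^{\ell}\mu(J_l)^2\ge\frac{A^2}{64\ell}\gtrsim\frac{\Phi}{\log(2+\bar q/\Phi)} .
\]

\subsection{Achievability}

Let $s_i\coloneqq\mu_1+\dots+\mu_i$, and fix $i\le k$ with $p_i>0$. Comparing a sum with an integral,
\[
\sum_{j>i}\mu_je^{-\omega s_j}\le\int_{s_i}^\infty e^{-\omega s}\,\mathrm ds=\frac{e^{-\omega s_i}}\omega .
\]
By~\eqref{eq:sampler}, $w_i\ge\mu_ie^{-\omega s_i}\ge\mu_ie^{-\omega}$. Therefore
\[
V\big(1/Q_\omega(i)\big)\le i+\sum_{j>i}\frac{w_j}{w_i}\le i+\frac1{\omega\mu_i}+\frac{e^{-\omega}}{\mu_i}\le i+\frac2{\omega\mu_i}.
\]
The sum of $p_i/\mu_i$ over these $i$ is $A^2$, so \eqref{eq:mis-e} gives
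\[
K\bar p_e(Q_\omega)\le\sum_{i\le k}ip_i+\frac{2A^2}\omega+KB\le\Delta+\frac{2\Phi}\omega .
\]

Next, $\sum_iw_i\le2$. If the noise is $i\le k$, the mean number of queries is at most $1/Q_\omega(i)\le2e^\omega/\mu_i$. If $i>k$, it is at most $2e^{2\omega}\E[N/|\Scal|]$, where $|\Scal|$, the number of distinct codewords, is independent of the noise. Let $n_{\xv}$ be the multiplicity of $\xv$ in the code. Then $M^2\le|\Scal|\sum_{\xv}n_{\xv}^2$, so
\[
\E\frac N{|\Scal|}\le\frac N{M^2}\Big(M+\frac{M(M-1)}N\Big)\le2K .
\]
Altogether, $\bar q(Q_\omega)\le2e^\omega A^2+4e^{2\omega}KB\le4e^{2\omega}\Phi$.

Finally, \eqref{eq:curve} follows from the two items and Lemma~\ref{lem:det}, with $\omega=\frac12\log(x/(4\Phi))\ge1$.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:memoryless}}\label{app:memoryless}

By Lemma~\ref{lem:det} and Theorem~\ref{thm:tradeoff}, it suffices to find the orders of $\Delta$ and $\Phi$. That of $\Delta/K$ is the known random-coding prefactor (see, e.g., \cite{altug2014}); we derive both together.

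Let $\alpha\coloneqq\alpha^\star(R)$, $h\coloneqq nH(\Pt_\alpha)$ and $m\coloneqq nH(\Pt_\alpha\|P_Z)$, so that $2h-m=n\Frc(R)$. For a constant $\ell>0$ and integers $j$, define the slices
\[
S_j\coloneqq\{\zv:\ j\ell\le-\log P(\zv)-m<(j+1)\ell\}.
\]
Under $\Pt_\alpha^n$, the variable $-\log P(\Zv)$ has mean $m$ and is a sum of $n$ i.i.d.\ bounded non-constant terms. By the Berry--Esseen theorem, we can fix $\ell$ large enough that $\Pt_\alpha^n(S_j)\lesssim n^{-1/2}$ for all $j$, and $\Pt_\alpha^n(S_j)\asymp n^{-1/2}$ for $|j|\ell\le\sqrt n$. On $S_j$, we have $P\asymp e^{-m-j\ell}$ and $\Pt_\alpha^n\asymp e^{-h-\alpha j\ell}$, whence
\begin{equation}\label{eq:slice}
|S_j|\asymp\Pt_\alpha^n(S_j)\,e^{h+\alpha j\ell}.
\end{equation}

\emph{Case 1: $R_c<R<C$.} Here $1/2<\alpha<1$ and $K\asymp e^h$. Let $j_0\coloneqq\lceil(\log n)/(2\alpha\ell)\rceil$ and $\theta\coloneqq e^{-m-j_0\ell}\asymp n^{-1/(2\alpha)}e^{-m}$. By~\eqref{eq:slice}, $|S_{j_0+j}|\lesssim Ke^{\alpha j\ell}$, with a matching lower bound when $|j_0+j|\ell\le\sqrt n$. So there is a constant $j_1$ such that the slices of index at most $j_0-j_1$ contain at most $k$ sequences in total, while $|S_{j_0+j_1}|\ge2k$. It follows that
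\[
A\lesssim K\sqrt\theta\sum_{j\le j_1}e^{(\alpha-1/2)j\ell}\lesssim K\sqrt\theta,\qquad
K\theta\lesssim B\lesssim K\theta\sum_{j>-j_1}e^{(\alpha-1)j\ell}\lesssim K\theta .
\]
Since $KB\le\Delta\le\Phi$, both have order $K^2\theta\asymp n^{-1/(2\alpha)}e^{2h-m}$.

\emph{Case 2: $0<R\le R_c$.} Here $\alpha=1/2$, $K\gtrsim e^h$ and $2h-m=nH_{1/2}$. By~\eqref{eq:slice}, every sequence in $S_j$ has rank $\lesssim n^{-1/2}e^{h+j\ell/2}$. Thus
\[
\Delta\le\sum_iip_i\lesssim\sum_j|S_j|\,e^{-m-j\ell}\,n^{-1/2}e^{h+j\ell/2}\lesssim n^{-1/2}e^{2h-m}.
\]
For large $n$, the rank bound also places all slices with $j<0$ among the first $k$ sequences. Of these slices, $\Theta(\sqrt n)$ have $|j|\ell\le\sqrt n$, and each of them contributes $\gtrsim|S_j|^2e^{-m-j\ell}\asymp n^{-1}e^{2h-m}$ to $\Delta$. This gives the matching lower bound. The same slices have total $\Pt_{1/2}^n$-probability $\asymp1$, and $\sqrt P=e^{nH_{1/2}/2}\Pt_{1/2}^n$. Hence $A^2\asymp e^{nH_{1/2}}$, and we conclude with $A^2\le\Phi\le A^2+\Delta$.\hfill\IEEEQED

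\section{Proof of Theorem~\ref{thm:union}}\label{app:union}

Let $b\coloneqq\log(1/w_0)$, and let $\hat m(\yv)$ be the ML decision. We normalise the terms of $U$ into a distribution: let $(\Msf,\Msf',\Yv)$ have the law
\[
\nu(m,m',\yv)\coloneqq\frac{\sqrt{W_m(\yv)W_{m'}(\yv)}}{MU},\qquad m\ne m'.
\]
Let $\Ecal$ be the event $\hat m(\Yv)\in\{\Msf,\Msf'\}$. We show that \eqref{eq:altA} holds if $\nu(\Ecal)\ge1/n$, and that \eqref{eq:altB} holds otherwise.

\subsection{The Case $\nu(\Ecal)\ge1/n$}

Given $(\Msf,\Msf')$, the coordinates of $\Yv$ are independent. So $L\coloneqq\log(W_{\Msf}(\Yv)/W_{\Msf'}(\Yv))$ is a sum of $n$ independent terms in $[-b,b]$, each of mean zero by~\eqref{eq:reversible}. With $t\coloneqq b\sqrt{2n\log(4n)}$, Hoeffding's inequality gives $\nu(|L|>t)\le1/(2n)$. By the symmetry between $\Msf$ and $\Msf'$,
\[
\frac1{2n}\le\nu(\Ecal,\ |L|\le t)\le2\,\nu\big(\Msf'=\hat m(\Yv),\ |L|\le t\big)
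\le\frac{2e^{t/2}}{MU}\sum_{\yv}\sum_{m\ne\hat m(\yv)}W_m(\yv)=\frac{2e^{t/2}\varepsilon}U .
\]
This is~\eqref{eq:altA}.

\subsection{The Case $\nu(\Ecal)<1/n$}

\emph{Step 1: no codeword dominates.} Let $v_m(\yv)\coloneqq\sqrt{W_m(\yv)}/\sum_{m'}\sqrt{W_{m'}(\yv)}$ and $v^*(\yv)\coloneqq\max_mv_m(\yv)<1$. Then
\[
\nu(\Ecal\mid\Yv=\yv)=\frac{2v^*(1-v^*)}{1-\sum_mv_m^2}\ge\frac{2v^*}{1+v^*}\ge v^* ,
\]
so $\E_\nu[v^*(\Yv)]<1/n$.

\emph{Step 2: one coordinate.} Fix a coordinate $i$ and a value $\yv_{-i}$ of the others. Let $u_m\propto\prod_{j\ne i}\sqrt{W(y_j|x_{m,j})}$, with $\sum_mu_m=1$. On all triples, including those with $m=m'$, define the distribution
\[
\lambda(m,m',y)\propto u_mu_{m'}\sqrt{W(y|x_{m,i})W(y|x_{m',i})}.
\]
Write $\lambda=(1-\gamma)\lambda_{\ne}+\gamma\lambda_=$, where $\lambda_{\ne}$ and $\lambda_=$ are $\lambda$ conditioned on $m\ne m'$ and on $m=m'$. Then $\lambda_{\ne}$ is exactly the law of $(\Msf,\Msf',Y_i)$ under $\nu$ given $\Yv_{-i}=\yv_{-i}$.

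For all $x,x'$, we have $\sum_y\sqrt{W(y|x)W(y|x')}\ge\sqrt{w_0}$. Also, $v_m(\yv)\ge\sqrt{w_0}\,u_m$ for every value of $y_i$. Hence
\begin{equation}\label{eq:gamma}
\gamma\le\frac{\sum_mu_m^2}{\sqrt{w_0}}\le\frac{\max_mu_m}{\sqrt{w_0}}\le\frac{v^*(\yv)}{w_0}.
\end{equation}

For any law $\sigma$ of $(\Msf,\Msf',Y_i)$, consider the conditional divergence
\[
J(\sigma)\coloneqq\E_\sigma\big[-\log W(Y_i|x_{\Msf,i})\big]-H_\sigma(Y_i\mid\Msf)\in[0,b].
\]
Let $a(x)\coloneqq\sum_{m:x_{m,i}=x}u_m$. Under $\lambda$, the pair $(x_{\Msf,i},Y_i)$ has law $\pi_a$, and $Y_i$ depends on $\Msf$ only through $x_{\Msf,i}$. Thus $J(\lambda)=d(a)\le E^\dagger$.

Revealing whether $\Msf=\Msf'$ lowers $H_\lambda(Y_i\mid\Msf)$ by at most the binary entropy of $\gamma$, which is at most $\gamma\log(e/\gamma)$. So $J(\lambda)\ge(1-\gamma)J(\lambda_{\ne})+\gamma J(\lambda_=)-\gamma\log(e/\gamma)$. Using $0\le J\le b$,
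\begin{equation}\label{eq:one}
J(\lambda_{\ne})\le E^\dagger+\varphi(\gamma),\qquad\varphi(\gamma)\coloneqq\gamma\log\frac e{w_0\gamma}.
\end{equation}

\emph{Step 3: all coordinates.} The function $\varphi$ is concave and increasing on $[0,1]$. By Step~1 and~\eqref{eq:gamma}, $\E_\nu\gamma\le1/(nw_0)\le1$. Averaging~\eqref{eq:one} over $\Yv_{-i}$ gives
\[
\E_\nu\big[-\log W(Y_i|x_{\Msf,i})\big]-H_\nu(Y_i\mid\Msf,\Yv_{-i})\le E^\dagger+\frac{\log(en)}{nw_0}.
\]
We sum over $i$ and use Han's inequality $H(\Yv\mid\Msf)\ge\sum_iH(Y_i\mid\Msf,\Yv_{-i})$, a consequence of the chain rule. With $\nu'(m,\yv)\coloneqq\nu(m)W_m(\yv)$, this yields
\[
D(\nu_{\Msf\Yv}\|\nu')\le nE^\dagger+\frac{\log(en)}{w_0}.
\]

\emph{Step 4: change of measure.} The event $\hat m(\Yv)\ne\Msf$ contains the complement of $\Ecal$, so it has probability at least $1-1/n$ under $\nu$. Under $\nu'$, it has probability at most $\varepsilon_{\max}$. By data processing, $D(\nu_{\Msf\Yv}\|\nu')\ge(1-1/n)\log(1/\varepsilon_{\max})-\log2$, and \eqref{eq:altB} follows.\hfill\IEEEQED

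\section{Proof of Lemma~\ref{lem:symmetric}}\label{app:symmetric}

Let $u\coloneqq1/|\Acal|$. For some $b>0$, $\sqrt{P_Z}$ is proportional to the function $s$ with $s(0)=1+b$ and $s(z)=b$ for $z\ne0$. Put
\[
c\coloneqq2b+\frac{b^2}u,\qquad L\coloneqq\log\frac{1+b}b,\qquad \xi\coloneqq u+b,\qquad\eta\coloneqq u+c=\frac{\xi^2}u,
\]
so that $P_Z=s^2/(1+c)$.

\subsection{Reduction to One Variable}

For an input distribution $a$, let $g\coloneqq a+b$, $h\coloneqq a+c$ and $\Sigma\coloneqq c+\sum_xa(x)^2$. Direct summation gives $\pi_a(x,y)=a(x)s(y-x)g(y)/\Sigma$. Its marginals are $ah/\Sigma$ and $g^2/\Sigma$, and $\pi_a(X=Y)=(1+b)(b+\sum_xa(x)^2)/\Sigma$. Moreover,
\[
\frac{\pi_a(y|x)}{P_Z(y-x)}=\frac{(1+c)\,g(y)}{s(y-x)\,h(x)}.
\]
Therefore
\[
\Sigma\,d(a)=\sum_x\big(g^2\log g-ah\log h\big)(x)+\Sigma\log\frac{1+c}b-(1+b)L\Big(b+\sum_xa(x)^2\Big).
\]
For uniform $a$, we have $\pi_a(y|x)=\Pt_{1/2}(y-x)$, and so
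\[
d(a)=E_c=\log\frac\xi\eta+\log\frac{1+c}b-\frac{(1+b)uL}\xi .
\]
Subtracting, $\Sigma\,(d(a)-E_c)$ equals $\sum_xf(a(x))$ plus a constant independent of $a$, where
\[
f(t)\coloneqq(t+b)^2\log(t+b)-t(t+c)\log(t+c)+\kappa t^2,\qquad\kappa\coloneqq\log\frac\eta\xi-\frac{(1+b)bL}\xi .
\]
It suffices to prove that $f(t)\le f(u)+f'(u)(t-u)$ on $[0,1]$. Indeed, $\sum_xf(a(x))$ is then largest at the uniform distribution, where $\Sigma\,(d(a)-E_c)=0$.

\subsection{The Tangent Inequality}

We have
\[
f''(t)=2\log\frac{t+b}{t+c}+\frac c{t+c}+2\kappa,\qquad f'''(t)=\frac{2(c-b)}{(t+b)(t+c)}-\frac c{(t+c)^2}>0,
\]
because $c>2b$. By Taylor's formula,
\[
f(t)-f(u)-f'(u)(t-u)=(t-u)^2I(t),\qquad I(t)\coloneqq\int_0^1(1-v)f''\big(u+v(t-u)\big)\,\mathrm dv .
\]
As $I$ is increasing, we only need $I(1)\le0$.

Let $\xi_v\coloneqq\xi+v(1-u)$ and $\eta_v\coloneqq\eta+v(1-u)$. Integrating the logarithm by parts, and using $(1-v)(1-u)=1+b-\xi_v=1+c-\eta_v$, we obtain
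\[
I(1)=\int_0^1(1-v)\Big(\frac{1+b}{\xi_v}-\frac1{\eta_v}\Big)\mathrm dv-\frac{(1+b)bL}\xi .
\]
Since $\eta_v\ge\eta$ and $(\eta-\xi)/\eta=b/\xi$,
\[
\frac{1+b}{\xi_v}-\frac1{\eta_v}=\frac1{\xi_v}\Big(b+\frac{\eta-\xi}{\eta_v}\Big)\le\frac{b(1+\xi)}{\xi\,\xi_v}.
\]
Also $L=\int_0^1\mathrm dv/(b+v)$ and $\xi_v=b+v+u(1-v)$. Hence
\[
I(1)\le\frac b\xi\int_0^1\Big(\frac{(1+b+u)(1-v)}{b+v+u(1-v)}-\frac{1+b}{b+v}\Big)\mathrm dv .
\]
The integrand is non-positive, as one sees by adding the inequalities $(1+b)(1-v)(b+v)\le(1+b)(b+v)$ and $u(1-v)(b+v)\le(1+b)u(1-v)$.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:alpha}}\label{app:alpha}

Let $\alpha\coloneqq\alpha(E)$ and $Q\coloneqq\Pt_\alpha^n$.

\subsection{The Range $E\le E_c$}

This part holds for every memoryless channel. Use the random code of rate $R'\ge R$ from Appendix~\ref{app:region}. By~\eqref{eq:mis-e}, $V(t)\le t$ and~\eqref{eq:gallager}, we have $\bar p_e(Q)\dotle e^{-nE}$.

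For the complexity, note that $\Lambda=O(n)$, and take $0<\gamma<\alpha$. As $H(\Pt_\gamma)>H(\Pt_\alpha)$, type classes whose types tend to $\Pt_\gamma$ eventually have more than $3\Lambda K$ elements. Each element has $Q$-probability $\doteq e^{-nH(\Pt_\gamma\|\Pt_\alpha)}$, so $\tau(3\Lambda K)\dotle e^{nH(\Pt_\gamma\|\Pt_\alpha)}$. Letting $\gamma\uparrow\alpha$ gives $\tau(3\Lambda K)\dotle K$. Then \eqref{eq:mis-q} and~\eqref{eq:gallager} give $\bar q(Q)\dotle Ke^{-nE}\doteq e^{nF^\star(E)}$. Markov's inequality yields codes meeting both bounds.

\subsection{The Range $E>E_c$}

Now $\alpha=1/2$, and every code has $q\le\E[1/Q(\Zv)]=e^{nH_{1/2}}=e^{nF^\star(E)}$. Only the error probability remains.

In case~1, we have $R<R_c$. For a random code of rate $R$, \eqref{eq:mis-e} gives $\bar p_e(Q)\le e^{nH_{1/2}}/K\doteq e^{-n\Erc(R)}$.

In case~2, take codes that attain $E^\star(R)$ and discard the half of the codewords with the largest ML error probabilities. The asymptotic rate is unchanged, and $\varepsilon\le\varepsilon_{\max}\dotle e^{-nE}$. In particular, the remaining codewords are distinct for large $n$. As $E>E^\dagger$, Theorem~\ref{thm:union} gives $U\dotle e^{-nE}$. Given $\yv$, the sampler outputs $m$ with probability proportional to $Q(\yv-\xv_m)$, hence to $\sqrt{W_m(\yv)}$. Therefore
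\[
p_e=\frac1M\sum_m\sum_{\yv}W_m(\yv)\frac{\sum_{m'\ne m}\sqrt{W_{m'}(\yv)}}{\sum_{m'}\sqrt{W_{m'}(\yv)}}\le U\dotle e^{-nE}.
\]

Case~3 reduces to case~2, because $E^\dagger=E_c$ by Lemma~\ref{lem:symmetric}. The last assertion of the theorem follows by taking $E=E^\star(R)$ and using Theorem~\ref{thm:region} and Remark~\ref{rem:same}.\hfill\IEEEQED

\end{document}
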